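\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Mat}{\mathop{\mathrm{Mat}}\nolimits}
\newcommand{\ev}{\mathop{\mathrm{ev}}\nolimits}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Fq}{\mathbb{F}_{q}}
\newcommand{\kinf}{k_{\infty}}
\newcommand{\cinf}{\mathbb{C}_{\infty}}
\newcommand{\kb}{\overline{k}}
\newcommand{\pit}{\widetilde{\pi}}
\newcommand{\zn}{\zeta(n)}
\newcommand{\znn}{\zeta(n,n)}
\newcommand{\nq}{|\theta|^{\frac{nq}{q-1}}}

\title{A short proof of Mishiba's theorem on the Carlitz period and the multizeta values at $n$ and $(n,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k = \Fq(\theta)$ and let $n$ be a positive integer not divisible by $q-1$.
Mishiba proved that the Carlitz period $\pit$ and the multizeta values $\zn$ and $\znn$ are algebraically independent over $\kb$
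unless $\zn^{2} - 2\znn \in \pit^{2n} \cdot k^{\times}$, and that this exception requires $q-1$ to divide $2n$.
His proof computes a $t$-motivic Galois group.
We obtain the same theorem from the linear independence criterion of Anderson, Brownawell and Papanikolas
by differentiating a polynomial in three variables.
We use no motives, no algebraic groups and no earlier result on algebraic independence.
\end{abstract}

\section{Introduction}
Let $q$ be a power of a prime $p$, and put $k := \Fq(\theta)$ and $\kinf := \Fq(\!(\theta^{-1})\!)$.
We write $\cinf$ for the completion of an algebraic closure of $\kinf$, $|\cdot|$ for its absolute value,
and $\kb$ for the algebraic closure of $k$ inside it.
For $n \geq 1$ and $i \geq 0$, let $S_{i}(n)$ be the sum of $a^{-n}$ over the monic $a \in \Fq[\theta]$ of degree $i$.
Thakur's multizeta values (\cite{Thak}) and the Carlitz period are
$$\zeta(n_{1}, \dots, n_{d}) := \sum_{i_{1} > \cdots > i_{d} \geq 0} S_{i_{1}}(n_{1}) \cdots S_{i_{d}}(n_{d}),
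\qquad
\pit := (-\theta)^{\frac{q}{q-1}} \prod_{i \geq 1}\bigl(1-\theta^{1-q^{i}}\bigr)^{-1},$$
where a root $(-\theta)^{1/(q-1)}$ is chosen once and for all.
As is customary, the multiples of $q-1$ are called ``even'' and the other integers ``odd''.

In depth one, Carlitz (\cite{Carl}) found that $\zn \in \pit^{n} \cdot k^{\times}$ when $n$ is ``even'',
and Chang and Yu (\cite{ChYu}) determined all algebraic relations among $\pit$ and the values $\zn$.
Chang (\cite{Chan}) reduced the relations in arbitrary depth to $k$-linear relations in a fixed weight.
Our purpose is to give a short proof of the following result in depth two.

\begin{theo}[Mishiba, {\cite[Theorem 1.1]{Mis1}}]\label{main}
Suppose that $n \geq 1$ is ``odd''.
Then either $\pit$, $\zn$, $\znn$ are algebraically independent over $\kb$, or
$$\zn^{2} - 2\znn \in \pit^{2n} \cdot k^{\times}.$$
When $2n$ is also ``odd'', the three elements are algebraically independent over $\kb$.
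\end{theo}

The proof in \cite{Mis1}, like the results for distinct indices in \cite{Mis2}, rests on the Tannakian theory of Papanikolas (\cite{Papa}).
Starting from the Galois group in depth one, it determines the possible two-dimensional Galois groups in depth two.
This involves proving that a kernel is smooth, lifting a point over a separable closure, and descending the resulting equation.

We quote just two results, recalled in Section \ref{review}:
the criterion of Anderson, Brownawell and Papanikolas (the ABP criterion),
and the interpolation of the sums $S_{i}(n)$ by Anderson and Thakur.
The original proof depends on both as well, on the first through \cite{Papa}.
They turn a relation among the three numbers into a relation among three power series, but do not say which relations can occur.
That question, for which \cite{Mis1} uses the Galois group, is settled by hand in Section \ref{proof}, as follows.
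A smallest relation among the series is a polynomial fixed by an explicit substitution $\sigma$.
Two derivations, lowering the weight by $1$ and by $2$, commute with $\sigma$.
Consequently a fixed polynomial of least positive weight has weight $1$ or $2$.
We write it down and put $t = \theta$.

\begin{rema}
The ingredients have precedents.
The series are those of \cite{AT09} and \cite{Mis1},
and Chang (\cite{Chan}) applied the ABP criterion directly to monomials in multizeta values.
Comparing a smallest relation with its transform is a standard device of difference algebra.
Lowering the degree by partial derivatives and $p$-th roots is used for Carlitz logarithms by Estienne (\cite[Section 2.5]{Esti}),
who extends the approach of Denis (\cite{Deni}) through Mahler's method.
Our derivations are of deconcatenation type.
Lai (\cite[Sections 3 and 4]{Lai}) applies derivations of this type to a relation of least weight to show that the multizeta algebra is a polynomial algebra.
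His derivations act on the values themselves, and their construction uses the determination of all linear relations among multizeta values.
Ours act on a polynomial ring, where the only thing to check is that they commute with $\sigma$ on the generators.
\end{rema}

\section{Review of the ABP criterion and Anderson--Thakur polynomials}\label{review}
Let $t$ be a new variable.
The twists of $f = \sum_{j} a_{j} t^{j} \in \cinf[\![t]\!]$ are the series $f^{(i)} := \sum_{j} a_{j}^{q^{i}} t^{j}$ for $i \in \Z$.
The Tate algebra $\T$ consists of the series with $a_{j} \to 0$.
Since a sequence in $\Fq$ which tends to zero is eventually zero,
\begin{equation}\label{const}
\{ f \in \T \mid f^{(-1)} = f \} = \Fq[t].
\end{equation}

\begin{theo}[{\cite[Theorem 3.1.1, Proposition 3.1.3]{ABP}}]\label{abp}
Let $\Phi \in \Mat_{r \times r}(\kb[t])$ be a matrix whose determinant is a power of $t - \theta$,
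and let $\psi \in \Mat_{r \times 1}(\T)$ satisfy $\psi^{(-1)} = \Phi \psi$.
Then the entries of $\psi$ converge on all of $\cinf$.
If the entries of $\psi(\theta)$ are linearly dependent over $\kb$, then the entries of $\psi$ are linearly dependent over $\kb[t]$.
\end{theo}

The entire function
$$\Omega := (-\theta)^{-\frac{q}{q-1}} \prod_{i \geq 1}\bigl(1 - t/\theta^{q^{i}}\bigr)$$
satisfies $\Omega^{(-1)} = (t-\theta) \Omega$ and $\Omega(\theta) = 1/\pit$, as one reads off from the product.
For $\alpha \in \kb[t]$, let $|\alpha|$ be the largest absolute value of a coefficient of $\alpha$.

\begin{theo}[\cite{AT90}, \cite{AT09}]\label{at}
For every $n \geq 1$ there is $H_{n-1} \in \Fq[\theta, t]$ such that $|H_{n-1}| < \nq$ and
$$(H_{n-1} \Omega^{n})^{(i)}(\theta) = \Gamma_{n} S_{i}(n) / \pit^{n} \qquad (i \geq 0).$$
\end{theo}

Here $\Gamma_{n}$ is a Carlitz factorial. We only need to know that $\Gamma_{n} \in k^{\times}$.

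\section{Proof of Theorem \ref{main}}\label{proof}
Take any $n \geq 1$ and any nonzero $\alpha \in \kb[t]$ with $|\alpha| < \nq$, and put
$$w := \Omega^{n}, \qquad u := \alpha w, \qquad x := \sum_{i \geq 0} u^{(i)}, \qquad y := \sum_{i > j \geq 0} u^{(i)} u^{(j)}.$$
On the disc $|t| \leq |\theta|$, the product for $\Omega$ bounds $u^{(i)}$ by $|\theta|^{\deg_{t} \alpha} \bigl(|\alpha| / \nq\bigr)^{q^{i}}$, which tends to zero.
So both sums converge uniformly on this disc; they lie in $\T$ and may be evaluated termwise at $t = \theta$.
Put $\lambda := (t-\theta)^{n}$ and $\beta := \alpha^{(-1)} \lambda$, so that $u^{(-1)} = \beta w$.
Shifting the indices of summation gives
\begin{equation}\label{diff}
w^{(-1)} = \lambda w, \qquad x^{(-1)} = x + \beta w, \qquad y^{(-1)} = y + \beta w x.
\end{equation}

\begin{theo}\label{xy-main}
If $w(\theta)$, $x(\theta)$, $y(\theta)$ are algebraically dependent over $\kb$,
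then $x(\theta) \in k$ or $x(\theta)^{2} - 2 y(\theta) \in k$.
\end{theo}

\begin{proof}
Let $R := \kb[t][W, X, Y]$, graded by giving $W$, $X$, $Y$ the weights $1$, $1$, $2$ and $\kb[t]$ the weight $0$.
Define a ring endomorphism $\sigma$ of $R$ by $\sigma b := b^{(-1)}$ for $b \in \kb[t]$ and
$$\sigma W := \lambda W, \qquad \sigma X := X + \beta W, \qquad \sigma Y := Y + \beta W X.$$
We call $P \in R$ \emph{invariant} if $\sigma P = P$.
Let $\ev \colon R \to \T$ be the map $P \mapsto P(w,x,y)$ and let $I$ be its kernel.
By (\ref{diff}) we have $\ev(\sigma P) = \ev(P)^{(-1)}$, and hence $\sigma I \subset I$.
Order the monomials $W^{i} X^{j} Y^{l}$ lexicographically by $(l,j,i)$.
The definition of $\sigma$ shows the following.
\begin{itemize}
\item[(a)] $\sigma(W^{i} X^{j} Y^{l})$ is $\lambda^{i} W^{i} X^{j} Y^{l}$ plus a $\kb[t]$-linear combination of smaller monomials of the same weight.
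\item[(b)] If a monomial free of $W$ has coefficient $c$ in $P$, then it has coefficient $c^{(-1)}$ in $\sigma P$.
\end{itemize}
Note also that twisting preserves the degree of a polynomial in $t$.

\medskip
\noindent\emph{Step 1: $I \neq 0$.}
For $N \geq 1$, let $\psi$ be the column of the images under $\ev$ of all monomials of weight at most $N$, in increasing order.
By (a), $\psi^{(-1)} = \Phi \psi$ for a triangular matrix $\Phi$ over $\kb[t]$ with powers of $\lambda$ on the diagonal.
For large $N$, the entries of $\psi(\theta)$ are linearly dependent over $\kb$ by hypothesis.
Theorem \ref{abp} then gives a nonzero element of $I$.

\medskip
\noindent\emph{Step 2: there is a nonzero homogeneous invariant of positive weight.}
Among the nonzero elements of $I$ with the smallest possible leading monomial $W^{i} X^{j} Y^{l}$,
choose $P$ whose leading coefficient $b \in \kb[t]$ is monic of least degree.
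By (a), the element $b \, \sigma P - \lambda^{i} b^{(-1)} P$ of $I$ involves only smaller monomials, so it is zero.
Moreover $W$ does not divide $P$, for otherwise $P/W \in I$ because $w \neq 0$.
Thus some monomial free of $W$ has a coefficient $c \neq 0$ in $P$, and (b) gives
$$b \, c^{(-1)} = \lambda^{i} b^{(-1)} c.$$
Comparing degrees in $t$, we get $i = 0$.
Now $\sigma P - P \in I$ equals $(b^{(-1)} - b) X^{j} Y^{l}$ plus smaller terms, and $\deg_{t}(b^{(-1)} - b) < \deg_{t} b$ since $b$ is monic.
The choice of $P$ forces $\sigma P = P$.
As $I \cap \kb[t] = 0$, the polynomial $P$ has a nonzero homogeneous component of positive weight.
This component is invariant because $\sigma$ preserves weights.

\medskip
\noindent\emph{Step 3: the least such weight is $1$ or $2$.}
Let $Q \in R$ be a nonzero homogeneous invariant of least positive weight $m$. We do not require $Q$ to lie in $I$.
Consider the $\kb[t][W]$-linear derivations
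$$D_{1} := \frac{\partial}{\partial X} + X \frac{\partial}{\partial Y}, \qquad D_{2} := \frac{\partial}{\partial Y}.$$
They commute with $\sigma$.
Indeed, $\sigma$ preserves $\kb[t][W]$, so by the Leibniz rule it suffices to note that
\begin{align*}
D_{1} \sigma X &= 1 = \sigma D_{1} X, & D_{1} \sigma Y &= X + \beta W = \sigma D_{1} Y, \\
D_{2} \sigma X &= 0 = \sigma D_{2} X, & D_{2} \sigma Y &= 1 = \sigma D_{2} Y.
\end{align*}
Hence $D_{r} Q$ is a homogeneous invariant of weight $m - r$.
By the minimality of $m$, it is zero if $r \neq m$, and it lies in $\Fq[t]$ if $r = m$.

Suppose that $D_{1} Q = D_{2} Q = 0$, so that all exponents of $X$ and $Y$ in $Q$ are divisible by $p$.
Write $Q = W^{e} Q'$ with $W \nmid Q'$.
Then $\lambda^{e} \sigma Q' = Q'$, and (b) gives $\lambda^{e} c^{(-1)} = c$ for some nonzero $c \in \kb[t]$, whence $e = 0$.
So $Q$ contains a monomial free of $W$.
Its weight $m$ is divisible by $p$, and by homogeneity so is every exponent of $W$ in $Q$.
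Since $\kb$ is perfect, sorting the powers of $t$ by their exponents modulo $p$ gives a unique expression
$$Q = Q_{0}^{p} + t \, Q_{1}^{p} + \cdots + t^{p-1} Q_{p-1}^{p} \qquad (Q_{s} \in R),$$
and each $Q_{s}$ is homogeneous of weight $m/p$.
As $\sigma t = t$, uniqueness shows that each $Q_{s}$ is invariant.
This contradicts the minimality of $m$.
Therefore $m \in \{1, 2\}$ and $D_{m} Q$ is a nonzero element of $\Fq[t]$.

\medskip
\noindent\emph{Step 4: specialization.}
If $m = 1$, then $Q = aX + fW$ with $f \in \kb[t]$ and $a = D_{1} Q \in \Fq[t] \smallsetminus \{0\}$.
If $m = 2$, write $Q = aX^{2} + gY + hWX + fW^{2}$ with coefficients in $\kb[t]$.
Then $g = D_{2} Q \in \Fq[t] \smallsetminus \{0\}$ and $0 = D_{1} Q = (2a + g) X + hW$.
So $h = 0$ and $g = -2a$; in particular $p \neq 2$ and $a \in \Fq[t] \smallsetminus \{0\}$.
In both cases,
$$Q = a N_{m} + f W^{m}, \qquad \text{where} \quad N_{1} := X, \quad N_{2} := X^{2} - 2Y.$$
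We have $\sigma N_{m} = N_{m} + \beta^{m} W^{m}$, so the invariance of $Q$ reads $f = a \beta^{m} + \lambda^{m} f^{(-1)}$.
Since $\beta$ and $\lambda$ vanish at $t = \theta$, so does $f$.
On the other hand, $\ev(Q)$ is fixed by twisting, and thus lies in $\Fq[t]$ by (\ref{const}).
Putting $t = \theta$, we find
$$a(\theta) \, N_{m}(x(\theta), y(\theta)) = \ev(Q)(\theta) \in k.$$
As $a(\theta) \in k^{\times}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\alpha := H_{n-1}$. By Theorem \ref{at},
$$w(\theta) = \frac{1}{\pit^{n}}, \qquad x(\theta) = \frac{\Gamma_{n} \zn}{\pit^{n}}, \qquad y(\theta) = \frac{\Gamma_{n}^{2} \znn}{\pit^{2n}}.$$
Suppose that $\pit$, $\zn$, $\znn$ are algebraically dependent over $\kb$.
Then so are these three values, and Theorem \ref{xy-main} gives
$$\zn \in \pit^{n} \cdot k \qquad \text{or} \qquad \zn^{2} - 2\znn \in \pit^{2n} \cdot k.$$
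Since $S_{0}(n) = 1$ and $|S_{i}(n)| < 1$ for $i \geq 1$, both $\zn$ and $\zn^{2} - 2\znn$ have absolute value $1$.
In particular they are nonzero.
But $|\pit| = |\theta|^{q/(q-1)}$ and $|k^{\times}| = |\theta|^{\Z}$,
so $\pit^{s} \cdot k$ contains an element of absolute value $1$ only if $s$ is ``even''.
As $n$ is ``odd'', the first alternative is impossible.
Hence $\zn^{2} - 2\znn \in \pit^{2n} \cdot k^{\times}$, and $2n$ is ``even''.
This proves both assertions.
\end{proof}

\begin{rema}
Although Theorem \ref{main} does not need it, the same proof works in any depth $d$ and for any $n \geq 1$:
\emph{if $\pit$ and the values $\zn, \znn, \dots, \zeta(n, \dots, n)$ of depth at most $d$ are algebraically dependent over $\kb$,
then $\sum_{i} S_{i}(n)^{m} \in \pit^{mn} \cdot k^{\times}$ for some positive $m \leq d$ prime to $p$.}
In particular, they are algebraically independent if $n, 2n, \dots, dn$ are all ``odd''.

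To see this, take $\alpha := H_{n-1}$ and replace $X, Y$ by variables $X_{1}, \dots, X_{d}$ of weights $1, \dots, d$, with $X_{0} := 1$ and $X_{j} := 0$ for $j < 0$.
Let $\ev(X_{j})$ be the $j$-th elementary symmetric function of $u^{(0)}, u^{(1)}, \dots$, and put
$$\sigma X_{j} := X_{j} + \beta W X_{j-1}, \qquad D_{r} X_{j} := X_{j-r} \quad (1 \leq r \leq d).$$
The derivations $D_{r}$ commute with $\sigma$ and are related to the $\partial / \partial X_{j}$ by a unitriangular matrix.
With the lexicographic order $X_{d} > \cdots > X_{1} > W$, Steps 1--3 yield an invariant $Q$ of weight $m \leq d$
such that $D_{m} Q \in \Fq[t] \smallsetminus \{0\}$ and $D_{r} Q = 0$ for $r \neq m$.
If $p$ divided $m$, the derivations $D_{m}$ and $D_{m/p}^{p}$ would agree on the generators, giving $D_{m} Q = 0$. So $p \nmid m$.

Let $N_{m}$ be Newton's expression for the $m$-th power sum in terms of the $X_{j}$.
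It is $(-1)^{m-1}$ times the coefficient of $z^{m}$ in $z E'(z) / E(z)$, where $E(z) := \sum_{j} X_{j} z^{j}$.
From $D_{r} E \equiv z^{r} E \pmod{z^{d+1}}$ we get $D_{m} N_{m} = (-1)^{m-1} m$ and $D_{r} N_{m} = 0$ for $r \neq m$.
So for a suitable nonzero $a \in \Fq[t]$, the element $Q - a N_{m}$ is a polynomial in $W$ and the $X_{j}^{p}$.
Its weight is prime to $p$, so it is divisible by $W$.
Hence $Q = \sigma Q \equiv a N_{m} \pmod{t - \theta}$, and $\ev(Q) \in \Fq[t]$ gives $\sum_{i} u^{(i)}(\theta)^{m} \in k$.
The claim follows from Theorem \ref{at} and $|\sum_{i} S_{i}(n)^{m}| = 1$.
\end{rema}

\begin{thebibliography}{99}

\bibitem{ABP}
G.~W. Anderson, W.~D. Brownawell and M.~A. Papanikolas,
\emph{Determination of the algebraic relations among special $\Gamma$-values in positive characteristic},
Ann. of Math. (2) \textbf{160} (2004), 237--313.

\bibitem{AT90}
G.~W. Anderson and D.~S. Thakur,
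\emph{Tensor powers of the Carlitz module and zeta values},
Ann. of Math. (2) \textbf{132} (1990), 159--191.

\bibitem{AT09}
G.~W. Anderson and D.~S. Thakur,
\emph{Multizeta values for $\Fq[t]$, their period interpretation, and relations between them},
Int. Math. Res. Not. (2009), no.~11, 2038--2055.

\bibitem{Carl}
L.~Carlitz,
\emph{On certain functions connected with polynomials in a Galois field},
Duke Math. J. \textbf{1} (1935), 137--168.

\bibitem{Chan}
C.-Y. Chang,
\emph{Linear independence of monomials of multizeta values in positive characteristic},
Compos. Math. \textbf{150} (2014), 1789--1808.

\bibitem{ChYu}
C.-Y. Chang and J.~Yu,
\emph{Determination of algebraic relations among special zeta values in positive characteristic},
Adv. Math. \textbf{216} (2007), 321--345.

\bibitem{Deni}
L.~Denis,
\emph{Ind\'ependance alg\'ebrique de logarithmes en caract\'eristique $p$},
Bull. Austral. Math. Soc. \textbf{74} (2006), 461--470.

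\bibitem{Esti}
G.~Estienne,
\emph{Mahler's method and Carlitz logarithms},
preprint (2026), arXiv:2603.18832.

\bibitem{Lai}
L.~Lai,
\emph{A polynomial basis for the multizeta algebra in positive characteristic},
preprint (2026), arXiv:2609.24773.

\bibitem{Mis1}
Y.~Mishiba,
\emph{Algebraic independence of the Carlitz period and the positive characteristic multizeta values at $n$ and $(n,n)$},
Proc. Amer. Math. Soc. \textbf{143} (2015), 3753--3763; arXiv:1307.3725.

\bibitem{Mis2}
Y.~Mishiba,
\emph{On algebraic independence of certain multizeta values in characteristic $p$},
J. Number Theory \textbf{173} (2017), 512--528.

\bibitem{Papa}
M.~A. Papanikolas,
\emph{Tannakian duality for Anderson--Drinfeld motives and algebraic independence of Carlitz logarithms},
Invent. Math. \textbf{171} (2008), 123--174.

\bibitem{Thak}
D.~S. Thakur,
\emph{Function Field Arithmetic},
World Scientific, 2004.

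\end{thebibliography}

\end{document}
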